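\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[C-F equations with finite mass and infinitely many fragments]{Coagulation-fragmentation equations with infinitely many fragments: existence for finite mass and a sharp non-existence result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global mass-conserving weak solutions to the coagulation-fragmentation equation are constructed for every initial condition with finite mass, when a breakup may produce infinitely many fragments. The coagulation kernel grows at most linearly for large sizes. It need not vanish for small sizes and may be singular there, so that the constant, additive, and Brownian kernels are included. For non-singular kernels the fragment distribution is arbitrary. The kernel is subject to a one-sided regularity condition. This condition cannot be removed and its range of exponents is optimal: outside that range there are bounded continuous kernels for which no integrable weak solution exists.
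\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The density $f(t,x)$ of particles of size $x>0$ at time $t>0$, in a population subject to binary mergers and spontaneous breakup, solves
\begin{subequations}\label{eq}
\begin{align}
\partial_t f & = \mathcal{C}f+\mathcal{F}f\ , \qquad f(0)=f^{in}\ , \\
\mathcal{C}f(x) & := \frac12\int_0^x K(x-y,y)f(x-y)f(y)\dd y-\int_0^\infty K(x,y)f(x)f(y)\dd y\ , \\
\mathcal{F}f(x) & := -a(x)f(x)+\int_x^\infty a(y)b(x,y)f(y)\dd y\ .
\end{align}
\end{subequations}
The coagulation kernel $K$, the fragmentation rate $a$, and the daughter distribution $b$ are non-negative Borel functions. We always assume that $K$ is symmetric and that breakup preserves matter,
\begin{equation}
\int_0^y xb(x,y)\dd x=y\ , \qquad y>0\ . \label{bm}
\end{equation}
One then looks for solutions whose total mass $\int_0^\infty xf(t,x)\dd x$ is constant. Mass may escape to infinite size when $K$ is superlinear \cite{EMP02}, and to size zero when $a$ is too singular at the origin \cite{Fili61,Haas03}. For kernels with at most linear growth, locally bounded rates, and finitely many fragments, mass-conserving solutions are obtained by the weak compactness method introduced by Stewart \cite{Stew89}, see \cite{BLL19,LaMi02b}. Our interest lies in distributions such as
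\begin{equation}
b_\nu(x,y):=(\nu+2)\frac{x^\nu}{y^{\nu+1}}\ , \qquad 0<x<y\ , \quad \nu>-2\ , \label{bnu}
\end{equation}
for which the number of fragments is infinite as soon as $\nu\le-1$.

For $\nu\in(-2,-1]$, Lauren\c{c}ot \cite[Theorem~1.1]{Laur18} constructs a mass-conserving weak solution when, for some $m_0\in(-\nu-1,1)$ and all $R>0$,
\begin{subequations}\label{L}
\begin{align}
& K(x,y)\le K_0(2+x+y)\ , \label{La}\\
& \sup_{x,y<R}\frac{K(x,y)}{\min\{x,y\}^{m_0}}<\infty\ , \label{Lb}\\
& \sup_{x<R}\frac{a(x)}{x^{m_0+\nu+1}}<\infty\ , \qquad \int_0^\infty\big[x^{m_0}+x\ln(\ln(x+5))\big]f^{in}(x)\dd x<\infty\ , \label{Lc}
\end{align}
\end{subequations}
and asks whether the iterated logarithm is needed. This approach is developed in \cite{BLL19}, and a vanishing of the kernel tied to $\nu$ is again assumed in \cite{Laur19}. Condition \eqref{Lb} makes the gain and loss terms in $\mathcal{C}f$ separately finite, but it is restrictive. For
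\begin{equation}
K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha\ , \qquad a(x)=x^\gamma\ , \label{model}
\end{equation}
the assumptions \eqref{L} require $-\nu-1<\alpha\le\beta\le1-\alpha$ and $\gamma>0$. This excludes the constant, additive, and Brownian kernels for all $\nu\le-1$, and every kernel of the form \eqref{model} for $\nu\le-3/2$.

Other results with infinitely many particles are available for special coefficients or for measures. The case $K=xy$, $a=x$, $\nu=-1$ is studied in \cite{LavR15}. Cepeda \cite{Cepe14} proves existence and uniqueness of measure-valued solutions for kernels of homogeneity $\lambda\in(0,1]$, when the size dependence of the fragmentation rate is bounded and both the initial condition and the fragments have a finite moment of order $\lambda$. A probabilistic treatment of binary fragmentation is given in \cite{FoGi03}. Singular kernels are considered in \cite{Bari18} with finitely many fragments, and in \cite{BGL18,FePi25,FeVu24} without fragmentation.

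In this paper we allow the collision rate $\int_0^\infty K(x,y)f(t,y)\dd y$ to be infinite. We assume that there is $m\le1$ such that, for each $r\in(0,1)$ and some $k_r>0$,
\begin{subequations}\label{K}
\begin{align}
K(x,y) & \le k_r(x+y)\ , & & x\ge r\ ,\ y\ge r\ , \label{K1}\\
\frac{K(x,y)}{x} & \le k_r\Big(y^{m-1}+\frac{K(z,y)}{z}\Big)\ , & & 0<y<r\le z\le x\ , \label{K2}\\
K(x,y) & \le(1+k_ry)K(x+y,y)+k_ry^m\ , & & 0<y<r\le x\le1/r\ . \label{K3}
\end{align}
\end{subequations}
The main case is $m=1$. No upper bound is placed on the singularity of $K$ for small sizes. Both \eqref{K1} and \eqref{K2} follow from \eqref{La}, and \eqref{K2} also holds when $K(x,y)/x$ is non-increasing in $x$. Condition \eqref{K3} holds with $m=1$ when $K$ is non-decreasing in $x$, or when $K$ or $\ln K$ is locally Lipschitz continuous in $x>0$ uniformly for $y\in(0,1)$. It holds with $m=m_0$ under \eqref{Lb}.

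We next assume that $a$ is locally bounded on $(0,\infty)$ and that there is a non-increasing function $\bar a:(0,1)\to[1,\infty)$ with
\begin{equation}
a\le\bar a\ \text{ on }(0,1)\ , \qquad \int_0^1\frac{\mathrm{d}x}{x\bar a(x)}=\infty\ . \label{A}
\end{equation}
Every rate which is bounded on bounded sets is admissible. The divergence in \eqref{A} is the classical criterion for the absence of dust in pure fragmentation \cite{Fili61,Haas03}. Finally, setting
\[
\Pi(\ell,y):=\int_0^{\min\{\ell,y\}}xb(x,y)\dd x\le y\ ,
\]
we assume that there are $B_0>0$ and $\tau>0$ such that
\begin{equation}
\Pi(\ell,y)\le B_0\Big(\frac{\ell}{\min\{1,y\}}\Big)^\tau\,\Pi(1,y)\ , \qquad 0<\ell<\min\{1,y\}\ . \label{B}
\end{equation}
For $b=b_\nu$ this is an equality, with $B_0=1$ and $\tau=\nu+2$.

As in \cite{Laur18}, we write $X_p:=L^1((0,\infty),x^p\mathrm{d}x)$ and $M_p(f):=\int_0^\infty x^pf(x)\dd x$. The positive cone of $X_p$ is $X_p^+$, and $X_{p,w}$ is $X_p$ with its weak topology. Weak solutions are defined in Definition~\ref{def}.

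\begin{theorem}\label{T1}
Assume \eqref{K}, \eqref{A}, and \eqref{B}, and let $f^{in}\in X_1^+$. If $m<1$, assume in addition that
\begin{equation}
m>1-\tau\ , \qquad \sup_{(0,1)}a<\infty\ , \qquad f^{in}\in X_m\ . \label{extra}
\end{equation}
Then \eqref{eq} has a weak solution $f\in C([0,\infty);X_{m,w}\cap X_{1,w})$ on $[0,\infty)$ with
\[
M_1(f(t))=M_1(f^{in})\ , \qquad t\ge0\ .
\]
If $f^{in}\in X_p$ for some $p>1$, then $f\in L^\infty(0,T;X_p)$ for every $T>0$.
\end{theorem}

With $m=m_0$, Theorem~\ref{T1} contains \cite[Theorem~1.1]{Laur18}, see Remark~\ref{Rem}, and shows that neither the iterated logarithm nor the vanishing of $a$ in \eqref{Lc} is needed. With $m=1$, only the mass of $f^{in}$ has to be finite, and there is no longer any relation between $K$ and $\nu$.

\begin{corollary}\label{Cor}
Let $K$, $a$, and $b$ be given by \eqref{model} and \eqref{bnu}, with
\[
\alpha\le\beta\le1\ , \qquad \alpha+\beta\le1\ , \qquad \gamma\ge0\ , \qquad \nu>-2\ .
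\]
Then \eqref{eq} has a mass-conserving weak solution on $[0,\infty)$ for every $f^{in}\in X_1^+$. The same is true for finite sums of such kernels, among them the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$.
\end{corollary}

When $K$ and $a$ are not singular, \eqref{B} can be dropped as well.

\begin{theorem}\label{T2}
Assume that $K$ satisfies \eqref{La} and \eqref{K3} with $m=1$, and that $a$ is bounded on bounded sets. Then the conclusion of Theorem~\ref{T1} holds for every $b$ satisfying \eqref{bm} and every $f^{in}\in X_1^+$.
\end{theorem}

The proofs follow the weak compactness scheme of \cite{Laur18,LaMi02b,Stew89}, including the use of a superlinear weight adapted to $f^{in}$. As no moment of order below one is available when $m=1$, the estimates are different. We first bound the mass fluxes through a given size, and select a small and a large size through which almost no mass enters the range between them. (Estimates of the coagulation flux near zero are also central in \cite{FeVu24}.) In that range we view \eqref{eq} as a linear jump equation for the mass density $xf$, as in \cite{DFT02}, and compare $xf$ with bounded barriers. This step uses a cancellation between gain and loss, known under the condition $K(x,y)\le K(x+y,y)$ from \cite{Buro83,LaMi02c} and also exploited in \cite{Laur19}. A telescoping sum over several barriers then handles the fragmentation term without any regularity of $b$.

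It is natural to hope that \eqref{K3} is superfluous too, so that linear growth and finite mass would always suffice. This is false, even for smooth and compactly supported initial conditions.

\begin{theorem}\label{T3}
Let $b=b_\nu$, let $a$ be bounded on bounded sets, and let $f^{in}\in X_1^+$ satisfy $\int_2^3af^{in}\dd x>0$. Consider $m\in[0,1)$ such that $m\le-\nu-1$ or $f^{in}\notin X_m$. There is a symmetric kernel $K\in C_c([0,\infty)^2)\cap C^\infty((0,\infty)^2)$ with
\[
0\le K(x,y)\le\min\{x,y\}^m
\]
for which \eqref{eq} has no weak solution on $[0,T)$, mass-conserving or not, for any $T>0$.
\end{theorem}

For such $a$, $b$, and $f^{in}$, and for $m_0\in[0,1)$, Theorems~\ref{T1} and~\ref{T3} give an exact criterion: \eqref{eq} has a weak solution for every kernel satisfying \eqref{La} and \eqref{Lb} \emph{if and only if} $m_0>-\nu-1$ and $f^{in}\in X_{m_0}$. The obstruction is the concentration of mass on Lebesgue-null sets of sizes, and it disappears when measures are allowed.

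\begin{proposition}\label{Pm}
Let $b=b_\nu$, and let $K$ and $a$ be continuous and satisfy \eqref{K1}, \eqref{K2} with $m=1$, and \eqref{A}. For every $f^{in}\in X_1^+$, \eqref{eq} has a mass-conserving measure-valued solution on $[0,\infty)$.
\end{proposition}

We do not address uniqueness, nor the necessity of \eqref{K2} and \eqref{B} for singular kernels.

\section{Existence}\label{s2}

Until Section~\ref{s28}, the assumptions of Theorem~\ref{T1} are in force. We may suppose that $\varrho:=M_1(f^{in})>0$, and we set $A_r:=\sup_{[r,1/r]}a$ for $r\in(0,1)$.

\subsection{Preliminaries}

Let $\Theta$ be the set of compactly supported Lipschitz functions $\vartheta$ on $[0,\infty)$ such that $\vartheta(x)/x$ is constant near zero. We put
\[
\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)\ , \qquad N_\vartheta(y):=\vartheta(y)-\int_0^y\vartheta(x)b(x,y)\dd x\ .
\]

\begin{definition}\label{def}
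Let $T\in(0,\infty]$. A non-negative function $f\in C([0,T);X_{1,w})$ is a weak solution to \eqref{eq} on $[0,T)$ if, for all $t\in(0,T)$ and $\vartheta\in\Theta$,
\begin{align}
\int_0^\infty\vartheta\,(f(t)-f^{in})\dd x & =\frac12\int_0^t\int_0^\infty\int_0^\infty K(x,y)\chi_\vartheta(x,y)f(s,x)f(s,y)\dd y\dd x\dd s \nonumber\\
& \quad-\int_0^t\int_0^\infty a(y)N_\vartheta(y)f(s,y)\dd y\dd s\ , \label{wf}
\end{align}
the integrals being absolutely convergent. Measure-valued solutions are defined in the same way, $t\mapsto xf(t,\mathrm{d}x)$ being a narrowly continuous family of finite non-negative measures on $(0,\infty)$.
\end{definition}

Large sizes will be controlled with the class $\mathcal V$ of non-decreasing, locally Lipschitz functions $v$ on $(0,\infty)$ such that $v=1$ on $(0,1]$ and $xv'(x)\le\kappa v(x)$ a.e.\ for some $\kappa>0$.

\begin{lemma}\label{Lv}
\begin{itemize}
\item[(a)] Let $v\in\mathcal V$ and $\vartheta(x):=xv(x)$. There is $c_v>0$ such that, for $0<y\le x$,
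\[
\chi_\vartheta(x,y)\le c_v\,y\,v(x)\one_{(1/2,\infty)}(x)\ , \qquad N_\vartheta(y)=\int_0^yv'(\ell)\Pi(\ell,y)\dd\ell\ .
\]
\item[(b)] There is an unbounded $v\in\mathcal V$ with $vf^{in}\in X_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x\le1/2$, then $\chi_\vartheta(x,y)=0$. Otherwise, since $\vartheta'\le(1+\kappa)v$ and $v(2x)\le2^\kappa v(x)$,
\[
\chi_\vartheta(x,y)\le\vartheta(x+y)-\vartheta(x)\le(1+\kappa)2^\kappa yv(x)\ .
\]
By \eqref{bm}, $N_\vartheta(y)=\int_0^y[v(y)-v(z)]zb(z,y)\dd z$, and Fubini's theorem gives the formula.

(b) Let $x_0:=1$ and choose $x_n\ge2x_{n-1}$ with $\int_{x_n}^\infty xf^{in}\dd x\le2^{-n}$ for $n\ge1$. Let $v$ equal $1$ on $(0,1]$ and be affine on each $[x_n,x_{n+1}]$, with $v(x_n)=n+1$. Then $xv'\le2$ and $v\le2+\sum_{n\ge1}\one_{(x_n,\infty)}$.
\end{proof}

\subsection{Approximation}

For an integer $j\ge2$, let
\[
K_j(x,y):=K(x,y)\one_{(1/j,\infty)}(\min\{x,y\})\one_{(0,j)}(x+y)\ , \qquad a_j:=a\one_{(1/j,j)}\ .
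\]
These functions are bounded. The associated operators $\mathcal C_j$ and $\mathcal F_j$ are therefore a bounded quadratic map and a bounded linear map on $X_1$, and their values have zero first moment. The usual fixed point argument gives a non-negative solution $f_j\in C^1([0,\infty);X_1)$ to
\[
\partial_tf_j=\mathcal C_jf_j+\mathcal F_jf_j\ , \qquad f_j(0)=f^{in}\ ,
\]
with $M_1(f_j(t))=\varrho$, and $f_j(t)=f^{in}$ on $(j,\infty)$. Whenever $\vartheta(x)/x$ is bounded on $(0,j)$ and $\vartheta f^{in}$ is integrable,
\begin{equation}
\ddt\int_0^\infty\vartheta f_j\dd x=\frac12\int_0^\infty\int_0^\infty K_j\chi_\vartheta f_j(x)f_j(y)\dd y\dd x-\int_0^\infty a_jN_\vartheta f_j\dd y\ . \label{wj}
\end{equation}
Here and below the time variable is often omitted. The kernel $K_j$ satisfies \eqref{K1} and \eqref{K2} with the same constants as $K$. It satisfies \eqref{K3} as soon as $j\ge2+1/r$.

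We write $g_j(t,x):=xf_j(t,x)$ and $g^{in}(x):=xf^{in}(x)$. The mass below size $\ell>0$, and the masses which have crossed $\ell$ upwards and downwards, are
\begin{align*}
\mu_j(t,\ell) & :=\int_0^\ell g_j(t,x)\dd x\ , \qquad \mu^{in}(\ell):=\int_0^\ell g^{in}(x)\dd x\ ,\\
U_j(t,\ell) & :=\int_0^t\int_0^\ell\int_{\ell-x}^\infty K_j(x,y)g_j(s,x)f_j(s,y)\dd y\dd x\dd s\ ,\\
D_j(t,\ell) & :=\int_0^t\int_\ell^\infty a_j(y)\Pi(\ell,y)f_j(s,y)\dd y\dd s\ .
\end{align*}
The choice $\vartheta(x)=x\one_{(0,\ell)}(x)$ in \eqref{wj} gives the balance
\begin{equation}
\mu_j(t,\ell)+U_j(t,\ell)=\mu^{in}(\ell)+D_j(t,\ell)\ . \label{bal}
\end{equation}
Moreover, by the symmetry of $K_j$,
\begin{equation}
\int_0^\ell\int_\ell^\infty yK_j(x,y)f_j(t,x)f_j(t,y)\dd x\dd y\le\partial_tU_j(t,\ell)\ . \label{abs}
\end{equation}
This inequality replaces an upper bound on $K$ for small sizes.

From now on $T>0$ is fixed. The constants $C$, $C_1$, $C_2$ may depend on $T$, the coefficients, and $f^{in}$, but not on $j$ or $t\in[0,T]$.

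\subsection{Flux and Moment Estimates}

We first bound the mass sent to small sizes, whatever the growth of $a$.

\begin{lemma}\label{LD}
There is $C_1>0$ such that $D_j(T,1)\le C_1$.
\end{lemma}

\begin{proof}
Consider the finite quantity
\[
G_j:=\int_0^T\int_2^\infty a_j(y)\Pi(1,y)f_j(s,y)\dd y\dd s\ .
\]
For $\ell\in(1,2)$, \eqref{bal} gives $G_j\le D_j(T,\ell)\le\varrho+U_j(T,\ell)$. Integrating over $\ell\in(1,2)$, we find
\[
G_j\le\varrho+\int_0^T\int_0^\infty\int_0^\infty w(x,y)K_j(x,y)f_j(x)f_j(y)\dd y\dd x\dd s\ ,
\]
where $w(x,y):=x\,|(1,2)\cap(x,x+y)|\le2\min\{x,y\}$. Fix $r\in(0,1/2)$ with $8B_0r^\tau\le1$. The function $w$ vanishes on $(0,r)^2$, and $wK_j\le4k_rxy$ on $[r,\infty)^2$ by \eqref{K1}. Using \eqref{abs} on the two remaining regions, we get
\[
G_j\le\varrho+4k_r\varrho^2T+4U_j(T,r)\ .
\]
On the other hand, by \eqref{bal} and \eqref{B},
\[
U_j(T,r)\le\varrho+D_j(T,r)\le\varrho+A_r\varrho T+B_0r^\tau G_j\ .
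\]
Hence $G_j\le C+G_j/2$. It remains to note that $D_j(T,1)\le A_{1/2}\varrho T+G_j$.
\end{proof}

Together with \eqref{B}, Lemma~\ref{LD} implies
\begin{equation}
D_j(t,\ell)\le B_0\ell^\tau\Big[C_1+\int_0^t\int_\ell^1a_j(y)y^{-\tau}g_j(s,y)\dd y\dd s\Big]\ , \qquad \ell\in(0,1)\ . \label{Dl}
\end{equation}

\begin{lemma}\label{Ls}
Let $\eta>0$ and $\delta\in(0,1)$. There are $r\in(0,\delta)$ and, for each $j$, a size $\ell_j\in(r,\delta)$ such that
\[
\mu_j(t,\ell_j)+U_j(t,\ell_j)\le\eta\ , \qquad t\in[0,T]\ .
\]
\end{lemma}

\begin{proof}
Decreasing $\delta$, we may assume that $\mu^{in}(\delta)\le\eta/2$. Since $\bar a\ge1$ and $a(y)\le\bar a(\ell)$ for $\ell<y<1$, \eqref{Dl} and Fubini's theorem give
\[
\int_0^1\frac{D_j(T,\ell)}{\ell\bar a(\ell)}\dd\ell\le\frac{B_0}{\tau}(C_1+\varrho T)\ .
\]
By \eqref{A}, there is $r\in(0,\delta)$ for which the right-hand side is smaller than $\frac\eta2\int_r^\delta\frac{\mathrm{d}\ell}{\ell\bar a(\ell)}$. Then $D_j(T,\ell_j)\le\eta/2$ for some $\ell_j\in(r,\delta)$, and we conclude with \eqref{bal}.
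\end{proof}

\begin{lemma}\label{Lm}
There is $C_2>0$ such that $\int_0^1x^mf_j(t,x)\dd x\le C_2$ for $t\in[0,T]$. If $m<1$, then also
\[
Y_j(t):=\int_0^1\ell^{m-2}\big[\mu^{in}(\ell)+D_j(t,\ell)\big]\dd\ell\le C_2\ , \qquad t\in[0,T]\ .
\]
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m<1$. By Fubini's theorem and \eqref{bal},
\[
\int_0^1x^mf_j(t,x)\dd x\le\varrho+(1-m)\int_0^1\ell^{m-2}\mu_j(t,\ell)\dd\ell\le\varrho+(1-m)Y_j(t)\ .
\]
By \eqref{extra} and \eqref{Dl},
\[
Y_j(t)\le\frac{M_m(f^{in})}{1-m}+\frac{B_0}{m+\tau-1}\Big[C_1+\int_0^t\int_0^1a_j(y)y^mf_j(s,y)\dd y\dd s\Big]\ .
\]
The right-hand side is finite because $a_j$ vanishes near zero. As $a$ is bounded on $(0,1)$, Gronwall's lemma applies.
\end{proof}

We turn to large sizes. A singular kernel lets large particles absorb small ones at an unbounded rate. The total mass absorbed is however bounded by \eqref{abs}, and \eqref{K2} prevents the largest particles from receiving a disproportionate share of it.

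\begin{lemma}\label{LE}
Let $v\in\mathcal V$ with $vf^{in}\in X_1$. There is $C(v)>0$ such that
\[
\int_0^\infty v(x)g_j(t,x)\dd x+\int_1^\infty v'(\ell)D_j(t,\ell)\dd\ell\le C(v)\ , \qquad t\in[0,T]\ .
\]
\end{lemma}

\begin{proof}
Set $E_j:=\int_0^\infty vg_j\dd x$. By \eqref{wj}, the symmetry of $K_j$, and Lemma~\ref{Lv}(a),
\begin{equation}
\ddt\Big[E_j+\int_1^\infty v'D_j\dd\ell\Big]\le c_v\int_{1/2}^\infty\int_0^x\frac{K_j(x,y)}{x}v(x)g_j(x)g_j(y)\dd y\dd x\ . \label{E}
\end{equation}
Lemma~\ref{Ls} provides $r\in(0,1/2)$ such that $\int_r^\infty g_j(t,z)\dd z\ge\varrho/2$ for all $j$ and $t\in[0,T]$. By \eqref{K1}, the double integral in \eqref{E} is at most $2k_r\varrho E_j+J_j$, where
\[
J_j:=\int_r^\infty\int_0^r\frac{K_j(x,y)}{x}v(x)g_j(x)g_j(y)\dd y\dd x\ .
\]
For $y<r$ and $x,z\ge r$ we have
\[
\frac{K_j(x,y)}{x}v(x)\le k_r\Big(y^{m-1}+\frac{K_j(z,y)}{z}\Big)v(x)+\frac{K_j(x,y)}{x}v(z)\ .
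\]
Indeed, this follows from \eqref{K2} if $z\le x$, and from the monotonicity of $v$ if $z>x$. We multiply by $g_j(x)g_j(y)g_j(z)$ and integrate. By Lemma~\ref{Lm} and \eqref{abs},
\[
\frac\varrho2J_j\le\big[k_r\varrho C_2+(k_r+1)\partial_tU_j(t,r)\big]E_j\ .
\]
The right-hand side of \eqref{E} is thus at most $Cc_v[1+\partial_tU_j(t,r)]E_j$. Finally,
\[
U_j(T,r)\le\varrho+D_j(T,r)\le\varrho+A_r\varrho T+C_1
\]
by \eqref{bal} and Lemma~\ref{LD}, and Gronwall's lemma completes the proof.
\end{proof}

\begin{corollary}\label{Ll}
Let $\eta>0$ and $R_0\ge1$. There are $R>R_0$ and, for each $j$, a size $L_j\in(R_0,R)$ such that
\[
\sup_{t\in[0,T]}\int_{L_j}^\infty g_j(t,x)\dd x\le\eta\ , \qquad D_j(T,L_j)\le\eta\ .
\]
\end{corollary}

\begin{proof}
Take $v$ from Lemma~\ref{Lv}(b). Choose $R>R_1>R_0$ such that $v(R_1)$ and $v(R)-v(R_1)$ both exceed $C(v)/\eta$. By Lemma~\ref{LE}, the first inequality holds for every $L_j\in(R_1,R)$, and the second one for at least one of them.
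\end{proof}

\subsection{Uniform Integrability}

The next lemma is the only place where \eqref{K3} is used.

\begin{lemma}\label{LU}
We have
\[
\lim_{\lambda\to\infty}\ \sup_{j\ge2}\ \sup_{t\in[0,T]}\int_0^\infty\big(g_j(t,x)-\lambda\one_{(1/\lambda,\lambda)}(x)\big)_+\dd x=0\ .
\]
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma~\ref{Ls} and Corollary~\ref{Ll}, there are $R>1$ and $A\ge1$, independent of $j$, and intervals $I_j=(\ell_j,L_j)\subset(0,R)$ such that, for $t\in[0,T]$,
\begin{equation}
\sup_{I_j}a\le A\ , \qquad \int_{(0,\infty)\setminus I_j}g_j(t)\dd x\le2\eta\ , \qquad U_j(T,\ell_j)+D_j(T,L_j)\le2\eta\ . \label{I}
\end{equation}
Define
\[
h_\lambda:=\lambda\one_{(1/\lambda,\infty)}\ , \qquad e_j(t,\lambda):=\int_{I_j}(g_j(t)-h_\lambda)_+\dd x\in[0,\varrho]\ .
\]
Then $e_j$ is non-increasing in $\lambda$. Fix $\lambda_0\ge R$ with $\int_0^R(g^{in}-h_{\lambda_0})_+\dd x\le\eta$. We claim that for each $\lambda\ge\lambda_0$ there is $\lambda'>\lambda$ such that, for all large $j$ and all $t\in[0,T]$,
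\begin{equation}
e_j(t,\lambda')\le4\eta+A\int_0^T\big[e_j(s,\lambda)-e_j(s,\lambda')\big]\dd s\ . \label{claim}
\end{equation}

\smallskip\noindent\emph{Step 1: the barrier.} By \eqref{bm}, the function $S(x):=\int_x^R\frac xyb(x,y)\dd y$ satisfies $\int_0^RS\dd x=R$. We can therefore choose $r\in(0,1/\lambda)$ and $\Gamma>0$ with
\begin{equation}
A\lambda T\int_0^R\big(S-\Gamma\one_{(r,R)}\big)_+\dd x\le\eta\ . \label{S}
\end{equation}
Set
\[
\Lambda:=k_r\Big(\frac{R\varrho}{r}+C_2\Big)+A\Gamma\ , \qquad h(t,x):=\lambda e^{\Lambda t+k_rx}\one_{(r,\infty)}(x)\ ,
\]
and $\lambda':=\max\{1/r,\lambda e^{\Lambda T+k_rR}\}$. Then $h_\lambda\le h\le h_{\lambda'}$ on $[0,T]\times(0,R)$. Let $j\ge2+1/r$, and let $\sigma(t,\cdot)$ be the indicator function of $\{x\in I_j:g_j(t,x)>h(t,x)\}$. For a.e.\ $t\in(0,T)$,
\begin{equation}
\ddt\int_{I_j}(g_j-h)_+\dd x=\int_0^\infty\sigma\,\big(x\mathcal C_jf_j+x\mathcal F_jf_j-\Lambda h\big)\dd x\ . \label{dh}
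\end{equation}

\smallskip\noindent\emph{Step 2: coagulation.} By symmetry,
\[
\int_0^\infty\sigma x\,\mathcal C_jf_j\dd x=\int_0^\infty\int_0^\infty K_j(x,y)[\sigma(x+y)-\sigma(x)]g_j(x)f_j(y)\dd x\dd y\ .
\]
The sizes $x\le\ell_j$ contribute at most $\partial_tU_j(t,\ell_j)$, and the sizes $x\ge L_j$ contribute nothing. For $x\in I_j$, the definition of $\sigma$ implies
\[
[\sigma(x+y)-\sigma(x)]\,[g_j(x)-h(x)]\le0\ .
\]
The contribution of $x\in I_j$ is thus at most $\int_0^\infty Z(y)f_j(y)\dd y$, where
\[
Z(y):=\int_{I_j}K_j(x,y)h(x)[\sigma(x+y)-\sigma(x)]\dd x\ .
\]
If $h(x)\sigma(x+y)\ne0$, then $r<x<x+y<R<1/r$ and $h(x+y)\ge(1+k_ry)h(x)$. For $y\ge r$, we discard the negative term and use \eqref{K1} to get $Z(y)\le k_rR\int_0^\infty\sigma h\dd x$. For $y<r$, \eqref{K3} gives
\[
K_j(x,y)h(x)\sigma(x+y)\le\big[K_j(x+y,y)+k_ry^m\big]h(x+y)\sigma(x+y)\ .
\]
We integrate in $x$ and take $x+y$ as the new variable. Since $\sigma$ vanishes outside $I_j$, the term containing $K_j$ is absorbed by the negative term in $Z(y)$, and $Z(y)\le k_ry^m\int_0^\infty\sigma h\dd x$. With Lemma~\ref{Lm} and $\int_r^\infty f_j\dd y\le\varrho/r$, we obtain
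\begin{equation}
\int_0^\infty\sigma x\,\mathcal C_jf_j\dd x\le\partial_tU_j(t,\ell_j)+k_r\Big(\frac{R\varrho}{r}+C_2\Big)\int_0^\infty\sigma h\dd x\ . \label{co}
\end{equation}

\smallskip\noindent\emph{Step 3: fragmentation.} With $\Sigma(y):=\frac1y\int_0^y\sigma(x)xb(x,y)\dd x\in[0,1]$,
\[
\int_0^\infty\sigma x\,\mathcal F_jf_j\dd x=\int_0^\infty a_jg_j\Sigma\dd y-\int_0^\infty a_jg_j\sigma\dd y\ .
\]
The function $\Sigma$ vanishes on $(0,\ell_j]$, and the sizes $y\ge L_j$ contribute at most $\partial_tD_j(t,L_j)$ to the first integral. On $I_j$ we insert in that integral the bound
\[
g_j\le(g_j-h)_++\big[(g_j-h_\lambda)_+-(g_j-h_{\lambda'})_+\big]+\lambda\ .
\]
As $(g_j-h)_+\le\sigma g_j$ on $I_j$, the first term is absorbed by the loss term. The second one contributes at most $A[e_j(t,\lambda)-e_j(t,\lambda')]$. By \eqref{S}, the third one contributes at most
\[
A\lambda\int_0^R\Sigma\dd y=A\lambda\int_0^R\sigma S\dd x\le\frac\eta T+A\Gamma\int_0^\infty\sigma h\dd x\ .
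\]
Combining these bounds with \eqref{dh}, \eqref{co}, and the choice of $\Lambda$, we arrive at
\[
\ddt\int_{I_j}(g_j-h)_+\dd x\le\partial_tU_j(t,\ell_j)+\partial_tD_j(t,L_j)+\frac\eta T+A\big[e_j(t,\lambda)-e_j(t,\lambda')\big]\ .
\]
The claim \eqref{claim} follows after integration, by \eqref{I} and the choice of $\lambda_0$.

\smallskip\noindent\emph{Step 4: summation.} Let $n\ge A\varrho T/\eta$ be an integer and put $\lambda_{i+1}:=\lambda_i'$ for $0\le i<n$. When the corresponding inequalities \eqref{claim} are added, the integrals telescope. For large $j$ this gives
\[
n\,e_j(t,\lambda_n)\le\sum_{i=1}^ne_j(t,\lambda_i)\le4n\eta+A\varrho T\le5n\eta\ .
\]
By \eqref{I}, the integral in the statement is at most $7\eta$ for $\lambda\ge\lambda_n$, $t\in[0,T]$, and all large $j$. For each of the finitely many other $j$, the set $g_j([0,T])$ is compact in $L^1(0,\infty)$, so the same bound holds after increasing $\lambda$.
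\end{proof}

By Lemma~\ref{LU} and the Dunford--Pettis theorem, all the functions $f_j(t)$, with $j\ge2$ and $t\in[0,T]$, lie in one weakly compact subset $\mathcal K_T$ of $X_1$.

\subsection{Time Equicontinuity}

We now show that very small and very large particles contribute little to the weak formulation.

\begin{lemma}\label{LR}
For $\vartheta\in\Theta$ and $r\in(0,1)$, let $\mathcal R_\vartheta(r)$ be the supremum over $j\ge2$ of
\[
\int_0^T\iint_{(0,\infty)^2\setminus[r,1/r]^2}K_j|\chi_\vartheta|f_j(x)f_j(y)\dd y\dd x\dd s+\int_0^T\int_{(0,\infty)\setminus[r,1/r]}a_j|N_\vartheta|f_j\dd y\dd s\ .
\]
Then $\mathcal R_\vartheta(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
We may assume that $|\vartheta'|\le1$, that $\vartheta$ is linear on $[0,2\delta]$, and that it vanishes on $[R_0,\infty)$, where $0<\delta<1\le R_0$. Then $|\chi_\vartheta(x,y)|\le2\min\{x,y\}$ and $\chi_\vartheta=0$ on $(0,\delta]^2$. Also $N_\vartheta=0$ on $(0,\delta]$ and $|N_\vartheta(y)|\le\Pi(R_0,y)$ for $y\ge R_0$. Given $\eta>0$, take $r_1<\ell_j<\delta$ from Lemma~\ref{Ls} and $R_0<L_j<R$ from Corollary~\ref{Ll}. Let $r<\min\{r_1,1/R\}$.

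The fragmentation integral is at most $D_j(T,L_j)\le\eta$. By \eqref{abs}, the pairs with $\min\{x,y\}<r_1$ contribute at most $4U_j(T,\ell_j)\le4\eta$ to the coagulation integral. The other pairs satisfy $\max\{x,y\}>1/r$ and $K_j|\chi_\vartheta|\le4k_{r_1}xy$. Hence
\[
\mathcal R_\vartheta(r)\le5\eta+8k_{r_1}\varrho T\sup_{j\ge2}\sup_{t\in[0,T]}\int_{1/r}^\infty g_j(t,x)\dd x\ .
\]
The last term tends to zero with $r$ by Corollary~\ref{Ll}, and $\eta$ is arbitrary.
\end{proof}

For $x,y\in[r,1/r]$ we have
\begin{equation}
K(x,y)|\chi_\vartheta(x,y)|\le4k_r\|\vartheta'\|_\infty xy\ , \qquad a(y)|N_\vartheta(y)|\le2A_r\|\vartheta'\|_\infty y\ . \label{loc}
\end{equation}
It follows from \eqref{wj} that, for $0\le t_1\le t_2\le T$ and $r\in(0,1)$,
\begin{equation}
\Big|\int_0^\infty\vartheta\,(f_j(t_2)-f_j(t_1))\dd x\Big|\le2\varrho(k_r\varrho+A_r)\|\vartheta'\|_\infty(t_2-t_1)+\mathcal R_\vartheta(r)\ . \label{equi}
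\end{equation}
By Lemma~\ref{LR}, the functions $t\mapsto\int_0^\infty\vartheta f_j(t)\dd x$ are equicontinuous on $[0,T]$.

\subsection{Convergence}\label{s26}

A countable subset of $\Theta$ separates the points of $X_1$, and therefore defines the weak topology on the compact set $\mathcal K_T$. By \eqref{equi}, the Arzel\`a--Ascoli theorem, and a diagonal extraction, a subsequence satisfies
\begin{equation}
f_j\longrightarrow f\ \text{ in }\ C([0,T];X_{1,w})\ \text{ for all }T>0\ . \label{cv}
\end{equation}
In particular $f\ge0$, $f(0)=f^{in}$, and $M_1(f(t))=\varrho$ for $t\ge0$.

Let $\vartheta\in\Theta$, and let $\zeta_r$ be continuous with $\one_{[r,1/r]}\le\zeta_r\le\one_{[r/2,2/r]}$. We integrate \eqref{wj} over $(0,t)$, $t\le T$, and insert the factors $\zeta_r(x)\zeta_r(y)$ and $\zeta_r(y)$ in the two reaction terms. The resulting error is at most $\mathcal R_\vartheta(r)$. For $j>4/r$, the localised terms involve $K$ and $a$ instead of $K_j$ and $a_j$. By \eqref{loc}, they are then integrals of fixed bounded functions against $g_j(s,x)g_j(s,y)$ and $g_j(s,y)$.

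Weak convergence of $g_j(s)$ in $L^1(0,\infty)$ implies that of $g_j(s)\otimes g_j(s)$ in $L^1((0,\infty)^2)$, by Egorov's theorem and uniform integrability. Hence, by \eqref{cv} and dominated convergence in time, the localised terms converge to the same expressions with $f$ in place of $f_j$.

This remains true with $|\chi_\vartheta|$ and $|N_\vartheta|$ instead of $\chi_\vartheta$ and $N_\vartheta$, and those integrals are bounded independently of $j$ and $r$ by \eqref{loc} and Lemma~\ref{LR}. Fatou's lemma shows that the integrals in \eqref{wf} converge absolutely. Letting $j\to\infty$ and then $r\to0$, we obtain \eqref{wf}.

\subsection{Other Moments}

If $f^{in}\in X_p$ with $p>1$, we apply Lemma~\ref{LE} with $v(x)=\max\{1,x\}^{p-1}$. With \eqref{cv} this gives $f\in L^\infty(0,T;X_p)$.

Let now $m<1$. By \eqref{bal} and \eqref{cv},
\[
\sup_{t\in[0,T]}\int_0^\ell xf(t,x)\dd x\le\bar\mu(\ell):=\mu^{in}(\ell)+\liminf_{j\to\infty}D_j(T,\ell)\ ,
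\]
and $\ell^{m-2}\bar\mu(\ell)$ is integrable on $(0,1)$ by Lemma~\ref{Lm} and Fatou's lemma. Since $x^{m-1}$ is a constant multiple of $\int_x^{2x}\ell^{m-2}\dd\ell$,
\[
\sup_{t\in[0,T]}\int_0^\delta x^mf(t,x)\dd x\le C\int_0^{2\delta}\ell^{m-2}\bar\mu(\ell)\dd\ell\longrightarrow0\quad\text{as }\delta\to0\ .
\]
As $x^{m-1}$ is bounded on $(\delta,\infty)$, the weak continuity of $f$ in $X_1$ implies its weak continuity in $X_m$. The proof of Theorem~\ref{T1} is complete.

\begin{remark}\label{Rem}
\normalfont
The test functions in \cite{Laur18} are the bounded $m_0$-H\"older continuous functions vanishing at zero. Our solution satisfies \eqref{wf} for these as well when $b=b_\nu$, $\nu\le-1$, $m=m_0$, and \eqref{La} and \eqref{Lb} hold. Indeed, Lemma~\ref{LE} with $v(x)=2-\max\{1,x\}^{m_0-1}$ and \eqref{cv} give $\int_0^T\int_2^\infty y^{m_0}a(y)f(s,y)\dd y\dd s<\infty$. By cut-off and piecewise affine interpolation, such a test function is the pointwise limit of functions $\vartheta_n\in\Theta$ which are uniformly bounded and uniformly $m_0$-H\"older continuous. Then $K|\chi_{\vartheta_n}|\le C(x^{m_0}+x)(y^{m_0}+y)$ and $|N_{\vartheta_n}(y)|\le Cy^{m_0}$, and dominated convergence applies.
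\end{remark}

\subsection{Consequences and Variants}\label{s28}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Only \eqref{K} with $m=1$ needs to be checked. For $r\le y\le x$,
\[
K(x,y)\le2x^\beta y^\alpha\le2r^{\min\{\alpha,0\}}x^{\max\{\beta,\alpha+\beta\}}\ ,
\]
which gives \eqref{K1}. Since $\alpha\le\beta\le1$, the function $K(x,y)/x$ is non-increasing in $x$, which gives \eqref{K2}. The inequality $K(x,y)\le(1+y/x)^{|\alpha|}K(x+y,y)$ gives \eqref{K3}. Finally, \eqref{K} is stable under addition of kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition \eqref{K1} follows from \eqref{La}, and Lemma~\ref{Lm} is trivial as $m=1$. Without \eqref{B}, Lemmas~\ref{LD} and~\ref{Ls} are not available. They were used in three further places.

In Lemma~\ref{LE}, we now have $K(x,y)\le6K_0x$ for $x\ge1/2$ and $y\le x$. The right-hand side of \eqref{E} is thus at most $6K_0c_v\varrho E_j$, and Lemma~\ref{LE} and Corollary~\ref{Ll} follow directly.

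In Lemma~\ref{LU}, we take $\ell_j=0$ and $U_j(t,0):=0$. Then \eqref{I} holds because $a$ is bounded on $(0,R)$, and the proof is unchanged.

In Lemma~\ref{LR}, \eqref{La} gives $K|\chi_\vartheta|\le4K_0(1+1/\delta)xy$ on $(0,\infty)^2$. The pairs with $\min\{x,y\}<r_1$ therefore contribute at most $8K_0(1+1/\delta)\varrho T\sup_{j,t}\mu_j(t,r_1)$. By Lemma~\ref{LU}, this is less than $4\eta$ for small $r_1\in(0,\delta)$.

The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pm}]
All the estimates above remain valid except Lemma~\ref{LU}. By Lemma~\ref{Ls} and Corollary~\ref{Ll}, the measures $g_j(t,x)\mathrm{d}x$, with $j\ge2$ and $t\in[0,T]$, are tight on $(0,\infty)$. By Prokhorov's theorem, \eqref{equi}, and the Arzel\`a--Ascoli theorem, a subsequence converges narrowly, locally uniformly in time. The limit is narrowly continuous and has mass $\varrho$. The localised integrands of Section~\ref{s26} are now continuous and compactly supported, and narrow convergence is preserved by tensor products. The passage to the limit is therefore the same as there.
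\end{proof}

\section{Non-existence}\label{s3}

We build a kernel which lets a particle of size of order one absorb a small particle only if the resulting size lies in a thin periodic set. The smaller the absorbed particle, the thinner the set. There are enough small particles to force the mass into all these sets.

\begin{proof}[Proof of Theorem~\ref{T3}]
The function $\phi(y):=y^\nu+f^{in}(y)$ is locally integrable on $(0,\infty)$, and the assumption on $m$ means that
\begin{equation}
\int_0^sy^m\phi(y)\dd y=\infty\ , \qquad s>0\ . \label{div}
\end{equation}

\smallskip\noindent\emph{Step 1: the kernel.} Fix $\zeta\in C_c^\infty((1,4))$ and $\xi\in C_c^\infty((2,3))$, with values in $[0,1]$, such that $\zeta=1$ on $[2,3]$ and $\int_2^3\xi f^{in}\dd x>0$. For $n\ge1$, choose smooth $1$-periodic functions $P_n,Q_n:\mathbb R\to[0,1]$ with
\[
P_nQ_n=0\ , \qquad \bar P_n:=\int_0^1P_n\dd x>0\ , \qquad |\{Q_n\ne1\}\cap(0,1)|\le\frac1n\ .
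\]
Let $s_1:=1/2$, and suppose that $s_n$ and $\vartheta_1,\dots,\vartheta_{n-1}$ have been defined. Pick $\varepsilon_n\in(0,1/n]$ with
\begin{equation}
\varepsilon_n\|\vartheta_i'\|_\infty\le1\ , \qquad 1\le i<n\ . \label{eps}
\end{equation}
By \eqref{div}, there is $\omega_n\in C_c^\infty((0,s_n))$ such that $0\le\omega_n(y)\le\varepsilon_ny^m$ and $\bar P_n\int_0^1\omega_n\phi\dd y\ge2n/s_n$. Expanding $P_n$ in its absolutely convergent Fourier series and using the Riemann--Lebesgue lemma, we see that
\[
\lim_{d\to\infty}\int_0^1\omega_n(y)P_n(d(x+y))\phi(y)\dd y=\bar P_n\int_0^1\omega_n\phi\dd y
\]
uniformly in $x\in\mathbb R$. There is thus an integer $d_n\ge1$ with
\begin{equation}
\int_0^1\omega_n(y)P_n(d_n(x+y))\phi(y)\dd y\ge\frac{n}{s_n}\ , \qquad x\in\mathbb R\ . \label{rate}
\end{equation}
We set $\vartheta_n(x):=\xi(x)Q_n(d_nx)$ and choose $s_{n+1}\in(0,s_n/2)$ such that $\omega_n$ is supported in $(s_{n+1},s_n)$. This completes the induction. Define
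\[
H(x,y):=\zeta(x)\sum_{n\ge1}\omega_n(y)P_n(d_n(x+y))\ , \qquad K(x,y):=H(x,y)+H(y,x)\ .
\]
The functions $\omega_n$ have disjoint supports, $\varepsilon_n\to0$, and $H$ vanishes outside $(1,4)\times(0,1/2)$. Hence $K$ has the stated regularity and upper bound, and $H(x,y)\le\zeta(x)$.

\smallskip\noindent\emph{Step 2: a lower bound for small sizes.} Suppose that $f$ is a weak solution on $[0,T)$. By weak continuity, there are $t_0\in(0,\min\{1,T\})$, $M>0$, and $c_0\in(0,1)$ such that, for $t\in[0,t_0]$,
\[
M_1(f(t))\le M\ , \qquad (\nu+2)\int_2^3\frac{a(z)}{z^{\nu+1}}f(t,z)\dd z\ge c_0\ , \qquad \int_2^3\xi f(t)\dd x\ge c_0\ .
\]
Let $\vartheta\in C_c^\infty((0,1/2))$ be non-negative. Where $H\ne0$ we have $\chi_\vartheta(x,y)=-\vartheta(y)$. With $M':=M+\sup_{(0,1)}a$, \eqref{wf} therefore gives, for a.e.\ $t\in(0,t_0)$,
\[
\ddt\int_0^1\vartheta f\dd y\ge-M'\int_0^1\vartheta f\dd y+c_0\int_0^1\vartheta(y)y^\nu\dd y\ .
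\]
Setting $c:=c_0e^{-M'}$, we deduce that
\begin{equation}
\int_0^1\vartheta f(t)\dd y\ge ct\int_0^1\vartheta\phi\dd y\ , \qquad t\in[0,t_0]\ . \label{low}
\end{equation}

\smallskip\noindent\emph{Step 3: concentration.} We use $\vartheta_n$ as a test function. It vanishes on $(0,1/2)$, so the coagulation term at time $t\in[0,t_0]$ is
\[
\int_1^4\int_0^{1/2}H(x,y)\big[\vartheta_n(x+y)-\vartheta_n(x)\big]f(t,x)f(t,y)\dd y\dd x\ .
\]
The sizes $y\ge s_n$ contribute at most $M^2/s_n$. The sizes $y\le s_{n+1}$ contribute at most
\[
\sup_{i>n}\varepsilon_i\,\|\vartheta_n'\|_\infty M^2\le M^2\ ,
\]
by \eqref{eps}. For $y\in(s_{n+1},s_n)$ we have $H(x,y)\vartheta_n(x+y)=0$, because $P_nQ_n=0$. By \eqref{rate}, and by \eqref{low} applied to $y\mapsto\omega_n(y)P_n(d_n(x+y))$, these sizes contribute at most
\[
-\frac{cnt}{s_n}\int_2^3\vartheta_nf(t)\dd x\ .
\]
As for fragmentation, $0\le\vartheta_n\le\xi$ implies $-N_{\vartheta_n}\le\xi-N_\xi$, and $a(\xi-N_\xi)f$ is integrable on $(0,t_0)\times(0,\infty)$ by Definition~\ref{def}. Consequently, \eqref{wf} yields
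\[
\frac{cn}{s_n}\int_0^{t_0}\int_2^3t\,\vartheta_n(x)f(t,x)\dd x\dd t\le C+\frac{M^2}{s_n}\ ,
\]
with $C$ independent of $n$. The double integral on the left thus tends to zero as $n\to\infty$.

On the other hand, $0\le\xi-\vartheta_n\le1$, and this difference vanishes outside a set of measure at most $1/n$. Since $f$ is integrable on $(0,t_0)\times(2,3)$, the same double integral converges to
\[
\int_0^{t_0}\int_2^3t\,\xi(x)f(t,x)\dd x\dd t\ge\frac{c_0t_0^2}{2}>0\ .
\]
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLL19} J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, CRC Press, 2019.

\bibitem{Bari18} P.~K. Barik, \emph{Existence of mass-conserving weak solutions to the singular coagulation equation with multiple fragmentation}, arXiv:1811.06161.

\bibitem{BGL18} P.~K. Barik, A.~K. Giri, and Ph.~Lauren\c{c}ot, \emph{Mass-conserving solutions to the Smoluchowski coagulation equation with singular kernel}, arXiv:1804.00853.

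\bibitem{Buro83} A.~V. Burobin, \emph{Existence and uniqueness of the solution of the Cauchy problem for a spatially nonhomogeneous coagulation equation}, Differential Equations, 19 (1983).

\bibitem{Cepe14} E.~Cepeda, \emph{Well-posedness for a coagulation multiple-fragmentation equation}, Differential Integral Equations, 27 (2014); arXiv:1301.1934.

\bibitem{DFT02} M.~Deaconu, N.~Fournier, and E.~Tanr\'e, \emph{A pure jump Markov process associated with Smoluchowski's coagulation equation}, Ann. Probab., 30 (2002), pp.~1763--1796.

\bibitem{EMP02} M.~Escobedo, S.~Mischler, and B.~Perthame, \emph{Gelation in coagulation and fragmentation models}, Comm. Math. Phys., 231 (2002), pp.~157--188.

\bibitem{FePi25} M.~A. Ferreira and S.~Pirnes, \emph{Global existence of measure-valued solutions to the multicomponent Smoluchowski coagulation equation}, arXiv:2504.10306.

\bibitem{FeVu24} M.~A. Ferreira and A.~Vuoksenmaa, \emph{Smoluchowski coagulation equation with a flux of dust particles}, arXiv:2412.07745.

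\bibitem{Fili61} A.~F. Filippov, \emph{On the distribution of the sizes of particles which undergo splitting}, Theory Probab. Appl., 6 (1961), pp.~275--294.

\bibitem{FoGi03} N.~Fournier and J.-S. Giet, \emph{On small particles in coagulation-fragmentation equations}, J. Statist. Phys., 111 (2003), pp.~1299--1329.

\bibitem{Haas03} B.~Haas, \emph{Loss of mass in deterministic and random fragmentations}, Stochastic Process. Appl., 106 (2003), pp.~245--277.

\bibitem{Laur18} Ph.~Lauren\c{c}ot, \emph{Mass-conserving solutions to coagulation-fragmentation equations with nonintegrable fragment distribution function}, Quart. Appl. Math., 76 (2018), pp.~767--785; arXiv:1804.08861.

\bibitem{Laur19} Ph.~Lauren\c{c}ot, \emph{Mass-conserving solutions to coagulation-fragmentation equations with balanced growth}, arXiv:1901.08313.

\bibitem{LaMi02c} Ph.~Lauren\c{c}ot and S.~Mischler, \emph{The continuous coagulation-fragmentation equations with diffusion}, Arch. Ration. Mech. Anal., 162 (2002), pp.~45--99.

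\bibitem{LaMi02b} Ph.~Lauren\c{c}ot and S.~Mischler, \emph{From the discrete to the continuous coagulation-fragmentation equations}, Proc. Roy. Soc. Edinburgh Sect. A, 132 (2002), pp.~1219--1248.

\bibitem{LavR15} Ph.~Lauren\c{c}ot and H.~van Roessel, \emph{Absence of gelation and self-similar behavior for a coagulation-fragmentation equation}, SIAM J. Math. Anal., 47 (2015); arXiv:1407.1596.

\bibitem{Stew89} I.~W. Stewart, \emph{A global existence theorem for the general coagulation-fragmentation equation with unbounded kernels}, Math. Methods Appl. Sci., 11 (1989), pp.~627--648.

\end{thebibliography}

\end{document}
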